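\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Higher order regularity of maximal functions on Hardy--Sobolev and Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\M_\varphi$ be the maximal operator of convolution type with a nonnegative Schwartz kernel, and let $0<p\le1$. P\'erez, Picon, Saari and Sousa showed that it is bounded on $\dot H^{1,p}(\R^d)$ for $p>d/(d+1)$. We determine how much smoothness it preserves. It is bounded on the Besov space $\dot B^s_{p,q}(\R^d)$ if and only if $d(1/p-1)<s<1+1/p$. For $s\le2$ the same condition characterizes boundedness on the Hardy--Sobolev space $\dot H^{s,p}(\R^d)$. In particular, $\M_\varphi$ is bounded on $\dot H^{2,p}(\R^d)$ exactly when $d/(d+2)<p<1$.
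\end{abstract}

\maketitle

\section{Introduction}

Fix a nonnegative $\varphi\in\mathcal S(\R^d)$ with integral one, write $\varphi_t=t^{-d}\varphi(\cdot/t)$, and consider
\[
\M_\varphi f(x)=\sup_{t>0}\varphi_t*|f|(x).
\]
Kinnunen \cite{Ki} proved that the Hardy--Littlewood maximal operator is bounded on $W^{1,p}$ for $p>1$, and his argument covers $\M_\varphi$. P\'erez, Picon, Saari and Sousa \cite{PPSS} passed to $p\le 1$ by using Hardy spaces. They showed that
\begin{equation}\label{eq:PPSS}
\|\nabla\M_\varphi f\|_{H^p}\le C\|\nabla f\|_{H^p},\qquad \frac d{d+1}<p\le1,
\end{equation}
and that the lower bound on $p$ cannot be relaxed.

One derivative may look like the natural limit, since a supremum of smooth functions has corners. However, a corner along a hypersurface has almost $1+1/p$ derivatives in $L^p$, which is more than two when $p<1$. We show that corners, and the slow decay of $\M_\varphi f$ at infinity, are the only obstructions to higher regularity.

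Let $\chi\in\mathcal S$ be radial, with $\hat\chi\ge0$ equal to $1$ on $\{|\xi|\le1\}$ and supported in $\{|\xi|\le2\}$. Put $S_jf=\chi_{2^{-j}}*f$ and $f_j=S_jf-S_{j-1}f$, and define
\[
\|f\|_{\dot H^{s,p}}=\big\|(2^{js}f_j)_{j\in\mathbb Z}\big\|_{L^p(\ell^2)},\qquad
\|f\|_{\dot B^s_{p,q}}=\big\|(2^{js}\|f_j\|_p)_{j\in\mathbb Z}\big\|_{\ell^q}.
\]
The corresponding spaces consist of the real $f\in L^1_{loc}$ with finite seminorm and
\begin{equation}\label{eq:growth}
\fint_{B(0,R)}|f|=o(R)\qquad(R\to\infty).
\end{equation}
This normalization excludes nonconstant polynomials. For integer $s$ one has $\|f\|_{\dot H^{s,p}}\eqsim\|D^sf\|_{H^p}$. We say that $\M_\varphi$ is bounded on such a space $Y$ if $\M_\varphi f\in Y$ and $\|\M_\varphi f\|_Y\le C\|f\|_Y$ whenever $f\in Y$ and $\M_\varphi f\not\equiv\infty$. In the range below, the last proviso is needed only when $d=1$.

\begin{theorem}\label{thm:H}
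Let $0<p\le1$ and $0<s\le2$. Then $\M_\varphi$ is bounded on $\dot H^{s,p}(\R^d)$ if and only if
\begin{equation}\label{eq:range}
d\Big(\frac1p-1\Big)<s<1+\frac1p.
\end{equation}
\end{theorem}

The case $s=1$ is \eqref{eq:PPSS}. In the Besov scale we need no restriction on $s$.

\begin{theorem}\label{thm:B}
Let $0<p\le1$, $0<q\le\infty$ and $s>0$. Then $\M_\varphi$ is bounded on $\dot B^s_{p,q}(\R^d)$ if and only if \eqref{eq:range} holds.
\end{theorem}

For $d\ge2$ the range \eqref{eq:range} reaches every $p>(d-1)/(d+1)$ and every $s<2d/(d-1)$. On the line it reaches every $p>0$ and arbitrarily large $s$. The next statement follows from the two theorems and the inclusions $\dot B^s_{p,p}\subset\dot H^{s,p}\subset\dot B^s_{p,2}$.

\begin{corollary}\label{cor}
Let $0<p\le1$. The inequality $\|D^2\M_\varphi f\|_{H^p}\le C\|D^2f\|_{H^p}$ holds on $\dot H^{2,p}$ if and only if $d/(d+2)<p<1$. In the whole range \eqref{eq:range}, $\M_\varphi$ maps $\dot H^{s,p}$ into $\dot B^s_{p,2}$ and $\dot B^s_{p,p}$ into $\dot H^{s,p}$.
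\end{corollary}

We do not prove boundedness on $\dot H^{s,p}$ itself for $2<s<1+1/p$. There Corollary \ref{cor} falls short by the fine index.

The proof of Theorem \ref{thm:H} uses that $\M_\varphi f$ is close to a convex function on every cube. For $s<2$ we separate small from large values of $t$, as in \cite{PPSS}, and show that new corners are created only on a sparse family of cubes. For $s=2$ a one-sided bound on the Hessian yields a two-sided one. This is the phenomenon behind Burkholder's one-sided characterization of $H^p$, $p<1$ \cite{Bu}. Convexity is not enough beyond two derivatives, and for Theorem \ref{thm:B} we count singularities by semialgebraic approximation, an idea taken from Yomdin's work on maxima of smooth families \cite{Yo}. This handles one scale of $t$ at a time. The scales are then combined by nonlinear interpolation in the spirit of \cite{Ta}.

The range \eqref{eq:range} is known from the map $f\mapsto|f|$; see Bourdaud and Meyer \cite{BM}, Oswald \cite{Os} and Triebel \cite[Section 25]{Tr2}. We reprove the homogeneous versions that we need, since they come from the same arguments. For maximal operators, smoothness below one was studied by Korry \cite{Ko} and by Heikkinen and Tuominen \cite{HT}. The $W^{1,1}$ question of Haj\l asz and Onninen \cite{HO} is answered for centered balls in the recent preprints \cite{OA} (in the plane) and \cite{Lo}. Concerning second derivatives, Weigt \cite{We} noted that two bumps produce a corner, and showed that the uncentered Hardy--Littlewood operator on the line is unbounded for the variation of the derivative.

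\subsection{Notation}
Always $0<p\le1$. The family of dyadic cubes of side $2^{-k}$ is $\D_k$. A cube $Q$ has center $x_Q$ and side $\ell=\ell(Q)$, and $\lambda Q$ is its concentric dilate. For numbers $X(Q)\ge0$ indexed by dyadic cubes we set
\[
[X]_s^p=\sum_QX(Q)^p\ell(Q)^{d-sp}.
\]
Given $L\in\mathbb N$, we put $\delta=2^{-L}$ and write $Q'\prec Q$ if $Q'\subset Q$ and $\ell(Q')=\delta\ell(Q)$. We write $M$ for the Hardy--Littlewood operator over cubes, $M_rf=(M|f|^r)^{1/r}$, and $\Delta^N_h$ for the $N$th difference. With the convention $\varphi_0*f=f$, let
\[
T_If=\sup_{t\in I}\varphi_t*f,\qquad T=T_{[0,\infty)}.
\]
Since $\M_\varphi f=T|f|$ a.e., it suffices to bound $f\mapsto|f|$ and $T$ separately. Implicit constants may depend on $\varphi$, $d$ and the exponents.

\section{Preliminaries}

Let $f_j^*(x)=\sup_y|f_j(x-y)|(1+2^j|y|)^{-2d/p}$ be Peetre's maximal function. Replacing $f_j$ by $f_j^*$ gives equivalent seminorms, and $\|f_j^*\|_r\lesssim2^{jd(1/p-1/r)}\|f_j\|_p$ for $p\le r\le\infty$; see \cite{Tr1}. The spectrum of $f_j$ lies in an annulus. Hence for every $A\ge0$, every $t\ge0$ and every multi-index $\beta$ in the variables $(z,t)$,
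\begin{equation}\label{eq:peetre}
|\partial^\beta(\varphi_t*f_j)(z)|\lesssim_{A,\beta}2^{j|\beta|}(1+2^jt)^{-A}(1+2^j|z-x|)^{2d/p}f_j^*(x).
\end{equation}
We often use the Remez inequality: a polynomial of bounded degree which is at most $\lambda$ in modulus on a fixed proportion of a cube is $O(\lambda)$ on any fixed dilate of that cube.

\begin{lemma}\label{lem:apriori}
Assume \eqref{eq:range}, let $f\in\dot B^s_{p,\infty}$, and let $g=|f|$ or $g=T_If\not\equiv\infty$. Then $g$ satisfies \eqref{eq:growth}, and for $Q\in\D_k$
\[
\ell\|\nabla S_kf\|_\infty+\inf_{c\in\R}\fint_{3Q}|g-c|\lesssim\ell^{s-d/p}\|f\|_{\dot B^s_{p,\infty}}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:growth}, $\nabla S_kf=\sum_{j\le k}\nabla f_j$. This gives the first bound because $s<1+d/p$. For $z\in3Q$ and $t\ge0$,
\[
|\varphi_t*f(z)-\varphi_t*S_kf(x_Q)|\lesssim\ell\|\nabla S_kf\|_\infty+\sum_{j>k}f_j^*(z).
\]
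The last sum has $L^1$ norm $\lesssim\ell^{s+d-d/p}\|f\|_{\dot B^s_{p,\infty}}$, because $s>d(1/p-1)$. Take $c=|S_kf(x_Q)|$ or $c=T_IS_kf(x_Q)$. The latter is finite unless $T_If\equiv\infty$. Finally, \eqref{eq:growth} follows by telescoping, as $s-d/p<1$.
\end{proof}

We identify $f$ with $S_0f+\sum_{j>0}f_j$, which converges a.e. If $s<d/p$, as is always the case for $d\ge2$, then $S_0f$ is bounded and so $Tf\not\equiv\infty$.

Our second tool is an oscillation which ignores small sets, as in \cite{Str}. Fix $\eta=4^{-d-2}$. Given $g$ and $N\in\mathbb N$, let $\alpha(Q)$ be the least $\lambda\ge0$ for which some polynomial $P_Q$ of degree less than $N$ satisfies
\[
|\{x\in3Q:|g-P_Q|>\lambda\}|\le\eta|Q|.
\]
Put $\alpha_k=\sum_{Q\in\D_k}\alpha(Q)\one_Q$. The next lemma is a variant of the usual descriptions of these spaces by local approximation \cite{Mi,HN}.

\begin{lemma}\label{lem:osc}
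Let $g$ satisfy \eqref{eq:growth} and let $s>d(1/p-1)$. Then
\[
\|g\|_{\dot H^{s,p}}\lesssim\|(2^{ks}\alpha_k)\|_{L^p(\ell^2)},\qquad\|g\|_{\dot B^s_{p,p}}\lesssim[\alpha]_s.
\]
If $s=N=2$, then also $\|D^2g\|_{H^p}\lesssim\|\sup_k4^k\alpha_k\|_p$.
\end{lemma}

\begin{proof}
If $Q'$ is a child or a neighbor of $Q$, then $|P_Q-P_{Q'}|\lesssim\alpha(Q)+\alpha(Q')$ on $Q'$ by the Remez inequality. Similarly $P_Q(x)\to g(x)$ as $Q$ shrinks to a Lebesgue point $x$. Telescoping gives
\[
\int_{3Q}|g-P_Q|\lesssim\sum_{Q'\subset3Q,\ \ell(Q')\le\ell(Q)}\alpha(Q')|Q'|.
\]
Let $\theta\in\mathcal S$, $|\beta|=N$ and $t\eqsim2^{-k}$. Split $\theta_t(x-\cdot)$ by a smooth partition of unity subordinate to the cubes $3Q$, $Q\in\D_k$. The $\beta$th derivative of each piece annihilates $P_Q$. Thus, for $0<r\le1$ and large $A$,
\[
|(\partial^\beta\theta)_t*g(x)|\lesssim\sum_{i\ge k}\sum_{Q'\in\D_i}\frac{2^{(k-i)d}\alpha(Q')}{(1+2^k|x-x_{Q'}|)^{A}}\lesssim\sum_{i\ge k}2^{(i-k)d(1/r-1)}M_r\alpha_i(x).
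\]
The last step is $\ell^r\subset\ell^1$ on each dyadic annulus about $x$, as in \cite[Lemma A.2]{FJ}. Choose $r<p$ with $s>d(1/r-1)$. Since $\chi-\chi_2$ is a finite sum of functions $\partial^\beta\theta$, the first two claims follow from the Fefferman--Stein inequality. The third follows from the radial maximal characterization of $H^p$ \cite[Chapter III]{St}.
\end{proof}

\begin{lemma}\label{lem:tree}
Suppose that $X(Q)\le B\ell(Q)^{s-d/p}$ for all $Q$, and that
\[
X(Q')\le\rho(Q')X(Q)+c(Q)+c(Q')\quad(Q'\prec Q),\qquad\delta^d\sum_{Q'\prec Q}\rho(Q')^p\le\tfrac12\delta^{sp}.
\]
Then $[X]_s\lesssim_LB+[c]_s$.
\end{lemma}

\begin{proof}
Fix $Q_0$, and let $\Sigma_n$ be the part of $[X]_s^p$ coming from the $n$th generation of subcubes of $Q_0$. Define $\Sigma_n'$ in the same way for $c$. Then $\Sigma_n\lesssim_LB^p$ for $n<L$, and $\Sigma_{n+L}\le\frac12\Sigma_n+C_L(\Sigma'_n+\Sigma'_{n+L})$. Sum in $n$, and exhaust $\R^d$ by $2^d$ increasing sequences of cubes $Q_0$.
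\end{proof}

\begin{lemma}\label{lem:convex}
Let $\lambda\in\{2,3\}$, let $\phi$ be convex on $\lambda Q$ and let $A$ be affine. Suppose that $|\phi-A|\le B$ off a set of measure $2\eta|Q|$. Then $|\phi-A|\lesssim B$ on $(\lambda-\frac12)Q$, and the measure $D^2\phi$ has mass $\lesssim B\ell^{d-2}$ there.
\end{lemma}

\begin{proof}
Take $A=0$. A half-space whose boundary meets $(\lambda-\frac14)Q$ cuts from $\lambda Q$ a measure of at least $\frac124^{-d}|Q|>2\eta|Q|$. So $(\lambda-\frac14)Q$ lies in the closed convex hull of $\{\phi\le B\}$, and $\phi\le B$ there. Convexity along lines through a point of $\frac12Q$ where $\phi\ge-B$ gives the lower bound. Finally $|D^2\phi|\lesssim\Delta\phi$, and we test $\Delta\phi$ against a cutoff.
\end{proof}

We combine this with a consequence of the inequalities of Poincar\'e and Chebyshev. If $\phi$ is convex near $3R$, then for some affine $A$,
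\begin{equation}\label{eq:poincare}
|\phi-A|\lesssim\ell(R)^2\frac{|D^2\phi|(3R)}{|R|}\quad\text{on $3R$, off a set of measure $\tfrac12\eta|R|$.}
\end{equation}

\section{Proof of Theorem \ref{thm:H}}

Necessity in both theorems is proved in Section \ref{sec:sharp}. Here we assume \eqref{eq:range}, take $f\in\dot H^{s,p}$, and let $g=|f|$ or $g=Tf\not\equiv\infty$. The numbers $\alpha(Q)$ refer to $g$ and $N=2$.

\subsection{The case of smoothness below two}
Put $w=g-f\ge0$ and
\[
e_k=C_0\sum_j\min(4^{j-k},1)f_j^*.
\]
If $C_0$ is large, the following hold for $Q\in\D_k$.
\begin{itemize}
\item[(a)] For each $t\ge0$ there is an affine $A_t$ with $|\varphi_t*f-A_t|\le e_k$ on $3Q$.
\item[(b)] If $i\le k$, $t\ge2^{-i}$ and $y,z\in3Q$, then $|D^2(\varphi_t*f)(z)|\le4^ie_i(y)$.
\item[(c)] If $Tf(y)>T_{[2^{-k},\infty)}f(y)$, then $Tf(y)-f(y)\le e_k(y)$.
\end{itemize}
Both (a) and (b) come from \eqref{eq:peetre}, with $A_t$ the Taylor polynomial of $\varphi_t*S_kf$. For (c), the same estimate gives a number $b$ with $|\varphi_t*f(y)-f(y)-bt|\le e_k(y)/3$ for $0\le t\le2^{1-k}$. Under the hypothesis of (c),
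\[
2^{1-k}b^+-\tfrac13e_k(y)\le Tf(y)-f(y)\le2^{-k}b^++\tfrac13e_k(y),
\]
and (c) follows.

Fix $r<p$ and let $F=\sup_k2^{ks}M_re_k$. Since $0<s<2$,
\begin{equation}\label{eq:F}
\|F\|_p\le\|(2^{ks}M_re_k)\|_{L^p(\ell^2)}\lesssim\|f\|_{\dot H^{s,p}}.
\end{equation}
Let $i(y)$ be the infimum of the integers $i$ with $Tf(y)=T_{[2^{-i},\infty)}f(y)$. For a constant $\Lambda$ to be chosen last, set
\[
c_k(y)=w(y)\one_{\{w(y)\le\Lambda2^{-ks}F(y)\}}+2^{-ks}F(y)\,2^{-(2-s)(k-i(y))}\one_{\{-\infty<i(y)\le k\}}.
\]
Summing two geometric series gives $\sum_k(2^{ks}c_k)^p\lesssim_\Lambda F^p$ pointwise.

Let $L\ge2$ and $\eps=\eta\delta^d/10$. For $Q\in\D_k$ define
\[
e(Q)=\Big(\frac1{\eps|Q|}\int_{3Q}e_k^r\Big)^{1/r},\qquad c(Q)=\Big(\frac1{\eps|Q|}\int_{3Q}c_k^p\Big)^{1/p}.
\]
Each of the inequalities $e_k\le e(Q)$ and $c_k\le c(Q)$ holds on $3Q$ off a set of measure $\eps|Q|$. Moreover $e(Q)\lesssim_LM_re_k\le\ell^sF$ on $3Q$, and $[c]_s\lesssim_{L,\Lambda}\|F\|_p$. Call $Q$ \emph{detached} if
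\[
|\{y\in2Q:w(y)\le e(Q)\}|\le2\eps|Q|.
\]

We first approximate $g$ by convex functions. By (a), the function $\phi=\sup_tA_t$, or $\phi=|A_0|$ if $g=|f|$, satisfies $|g-\phi|\le e_k$ on $3Q$. If $g=Tf$ and $Q$ is detached, we can do better. By (c), $i(y)\le k$ for all $y\in2Q$ off a set of measure $3\eps|Q|$. For such $y$, take an integer $i$ with $i(y)\le i\le k$, and let $t\ge2^{-i}$. By (b), the tangent plane of $\varphi_t*f$ at $y$, lowered by $C4^{i-k}e_i(y)$, lies below $g$ on $2Q$. Hence the convex envelope $\phi$ of $g$ on $2Q$ satisfies $0\le g(y)-\phi(y)\lesssim c_k(y)$.

Thus there is a convex $\phi$ with $|g-\phi|\le\vartheta$ on $2Q$ off a set of measure $4\eps|Q|$. We may always take $\vartheta=e(Q)$, and we may take $\vartheta=Cc(Q)$ if $g=Tf$ and $Q$ is detached. Lemma \ref{lem:convex} gives $|D^2\phi|(\frac32Q)\lesssim(\alpha(Q)+\vartheta)\ell^{d-2}$. For $Q'\prec Q$ we have $3Q'\subset\frac32Q$ and $4\eps|Q|<\frac12\eta|Q'|$. So \eqref{eq:poincare} yields
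\begin{equation}\label{eq:step}
\alpha(Q')\le\rho(Q')\alpha(Q)+C_L\vartheta,\qquad\delta^d\sum_{Q'\prec Q}\rho(Q')\le C\delta^2,
\end{equation}
with $C$ independent of $L$. By Jensen's inequality and $s<2$, we can now fix $L$ so that $\delta^d\sum_{Q'\prec Q}(\rho(Q')+\delta^2)^p\le\frac12\delta^{sp}$.

Let $K=2+\delta^{-2}C_L$. Define $X(Q)=\alpha(Q)$ if $\alpha(Q)>Ke(Q)$, or if $g=Tf$ and $Q$ is detached. Otherwise let $X(Q)=0$. We claim that
\begin{equation}\label{eq:claim}
X(Q')\le(\rho(Q')+\delta^2)X(Q)+C_L'\,(c(Q)+c(Q'))\qquad(Q'\prec Q).
\end{equation}
In the two cases where we set $X(Q)=\alpha(Q)$, this is \eqref{eq:step}. If $g=|f|$ and $Q$ is detached, then $g=-f$ on $2Q$ off a set of measure $2\eps|Q|$. Then $\alpha(Q')\le e(Q')$ and $X(Q')=0$.

It remains to treat a cube $Q$ which is not detached and has $\alpha(Q)\le Ke(Q)$. Let $E=\{y\in3Q:e_k(y)>e(Q)\}$. Apply Lemma \ref{lem:convex} on $3Q$ to the first function $\phi$ above, and use (a) with $t=0$. We obtain an affine $A$ with $|w-A|\lesssim_Le(Q)$ on $2Q\setminus E$. Since $Q$ is not detached, $w\le e(Q)$ on a subset of $2Q\setminus E$ of measure at least $\eps|Q|$. The Remez inequality gives $|A|\lesssim_Le(Q)$ on $2Q$. Hence
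\[
w\le\Lambda\,\ell(Q')^sF\quad\text{on }3Q'\setminus E,
\]
if $\Lambda$ is large in terms of $L$. Therefore $w\le c(Q')$ on $3Q'$ off a set of measure $\eta|Q'|/5$, and $\alpha(Q')\le e(Q')+c(Q')$. If $X(Q')\ne0$, then either $\alpha(Q')>2e(Q')$ or $Q'$ is detached. Both alternatives force $e(Q')\le c(Q')$, so $X(Q')\le2c(Q')$. This proves \eqref{eq:claim}.

Lemmas \ref{lem:apriori} and \ref{lem:tree} now give $[X]_s\lesssim\|f\|_{\dot H^{s,p}}$. Since $\alpha\le X+Ke$ and $\ell^p\subset\ell^2$, the desired bound follows from \eqref{eq:F} and Lemma \ref{lem:osc}.

\subsection{The case of two derivatives}
Now $d/(d+2)<p<1$. Let
\[
F(x)=\sup_j4^jf_j^*(x)+\sup\{|D^2(\varphi_t*S_kf)(z)|:t\ge0,\ k\in\mathbb Z,\ |z-x|\le2^{-k}\}.
\]
The kernel $\varphi_t*\chi_{2^{-k}}$ is a normalized Schwartz function at scale $\max(t,2^{-k})$. So the second term is dominated by the grand maximal function of $D^2f$, and $\|F\|_p\lesssim\|f\|_{\dot H^{2,p}}$.

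Write $g=\sup_uu$, where $u$ runs over $\{f,-f\}$ or over $\{\varphi_t*f:t\ge0\}$. For $F(y)<\infty$ put $\nabla u(y)=\sum_j\nabla u_j(y)$. Splitting $u$ at the frequency $|z-y|^{-1}$ gives
\[
|u(z)-u(y)-\nabla u(y)\cdot(z-y)|\le C_0(F(y)+F(z))|z-y|^2.
\]
For $\lambda>0$ let $\Omega=\{F>\lambda\}$ and
\[
\phi(z)=2C_0\lambda|z|^2+\sup_{u}\sup_{y\notin\Omega}\big(u(y)+\nabla u(y)\cdot(z-y)-2C_0\lambda|z-y|^2\big).
\]
This is a supremum of affine functions, and it equals $g+2C_0\lambda|z|^2$ off $\Omega$. As $|\Omega|<\infty$, it is a finite convex function on $\R^d$. Let $\Omega^*=\{M\one_\Omega>3^{-d}\eta/2\}$. Then $|\Omega^*|\lesssim|\Omega|$, and $|3R\cap\Omega|\le\frac12\eta|R|$ for every cube $R\not\subset\Omega^*$.

Fix a dyadic cube $Q_0$ and an integer $n$. Let $H=\sup\ell(R)^{-2}\alpha(R)\one_R$, the supremum being over dyadic $R\subset Q_0$ with $\ell(R)\ge2^{-n}$. Let $\lambda>\lambda_0:=\ell(Q_0)^{-2}\alpha(Q_0)$. The set $\{H>\lambda\}$ is a union of maximal cubes $Q'$, and the parent $Q$ of each has $\alpha(Q)\le\lambda\ell(Q)^2$.

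Suppose that $Q'\not\subset\Omega^*$. By Lemma \ref{lem:convex}, the restriction $\mu$ of $|D^2\phi|$ to $2Q$ has mass $\lesssim\lambda|Q|$. By \eqref{eq:poincare}, $H\lesssim\lambda+M\mu$ on $Q'\setminus\Omega^*$. The weak type inequality for $M$ then gives, for all large $K$,
\[
|\{H>K\lambda\}|\le\frac CK|\{H>\lambda\}|+C|\{F>\lambda\}|.
\]
Since $p<1$, we can fix $K$ with $CK^{p-1}\le\frac12$. Integrating against $\lambda^{p-1}d\lambda$ and using Lemma \ref{lem:apriori}, we get
\[
\|H\|_p^p\lesssim\|F\|_p^p+\lambda_0^p|Q_0|\lesssim\|f\|^p_{\dot H^{2,p}}.
\]
This is uniform in $n$ and $Q_0$, so Lemma \ref{lem:osc} finishes the proof.\qed

\section{Proof of Theorem \ref{thm:B}}

Fix an exponent $\sigma$ in the range \eqref{eq:range} and abbreviate $\dot B^\sigma=\dot B^\sigma_{p,p}$. Let $N>1+1/p$ be an integer and $N_0=\lfloor\sigma\rfloor+1$. For $f\in\dot B^\sigma$ and $Q\in\D_j$ we now put
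\[
e(Q)=\sup_{3Q}\sum_{i\le j}2^{(i-j)N_0}f_i^*.
\]
The supremum is comparable to the infimum, so $[e]_\sigma\lesssim\|f\|_{\dot B^\sigma}$. By \eqref{eq:peetre}, on $3Q\times[0,\infty)$,
\begin{equation}\label{eq:e}
\begin{aligned}
\ell^{|\beta|}|\partial^\beta(\varphi_t*f_j)|&\lesssim_\beta e(Q)&&\text{for all }\beta,\\
\ell^{|\beta|}|\partial^\beta(\varphi_t*S_{j-1}f)|&\lesssim_\beta e(Q)&&\text{for }|\beta|\ge N_0.
\end{aligned}
\end{equation}

\subsection{Maxima of smooth families}

\begin{lemma}\label{lem:tame}
There is an integer $N_1>N$ with the following property. Let $g$ satisfy \eqref{eq:growth}, and suppose that $\Delta_h^Ng=\sum_j\Delta^N_h\Gamma_j$ a.e.\ for each $h$. Suppose that for each $Q\in\D_j$, after rescaling to $\ell(Q)=1$,
\[
\Gamma_j(x)=\max_{t\in I}u'(x,t)-\max_{t\in I}u(x,t),\qquad|\Gamma_j|+|\nabla\Gamma_j|\le\E(Q)\quad\text{on }3Q.
\]
Here $I$ is a compact interval of length at most $2$, and $u,u'$ are smooth functions whose derivatives of order $N_1$ are bounded by $\E(Q)$ on $3Q\times I$. Then $\|g\|_{\dot B^\sigma}\lesssim[\E]_\sigma$.
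\end{lemma}

\begin{proof}
Choose $\eps>0$ with $\sigma p<1+p-\eps$, and take $N_1\ge3(1+1/p)/\eps$. Normalize $\ell(Q)=\E(Q)=1$, and restrict $\Gamma=\Gamma_j$ to a segment $J\subset3Q$. We claim that for $0<h\le1$
\begin{equation}\label{eq:line}
\int_{\{x:[x,x+Nh]\subset J\}}|\Delta_h^N\Gamma|^p\lesssim h^{1+p-\eps}.
\end{equation}

Divide $J$ and $I$ into $n=\lceil h^{-\eps/3}\rceil$ equal parts. On each rectangle replace $u$ and $u'$ by their Taylor polynomials of degree $N_1-1$. This changes $\Gamma$ into a function $\tilde\Gamma$ with $|\Gamma-\tilde\Gamma|\lesssim h^{1+1/p}$. On each part of $J$ we have $\tilde\Gamma=\max_{i\le n}m_i'-\max_{i\le n}m_i$, where each $m_i$ and $m_i'$ is the maximum of a polynomial over an interval of $t$.

The difference of any two of these functions is semialgebraic, jointly in $x$, the coefficients and the endpoints. By the $C^k$ cell decomposition theorem \cite[Chapters 3 and 7]{vdD}, there is a set of at most $C(N_1)$ points off which this difference is $C^{N+1}$ and, with its derivatives of orders $N$ and $N+1$, has locally constant sign. Collect these points over all pairs and all parts of $J$, together with the endpoints of the parts. We obtain a set $Z$ of $O(n^3)$ points such that $\tilde\Gamma^{(N)}$ is monotone and of constant sign on each component of $J\setminus Z$.

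Let $r=\operatorname{dist}(x,Z)\ge h$. Then $|\tilde\Gamma^{(N)}|\ge|\tilde\Gamma^{(N)}(x)|$ on $[x,x+r)$ or on $(x-r,x]$. Taking an $N$th difference with step $r/2N$ in that interval, and using that $\Gamma$ is $1$-Lipschitz, we find $|\tilde\Gamma^{(N)}(x)|\lesssim r^{1-N}$. Therefore
\[
|\Delta_h^N\Gamma(x)|\lesssim h^{1+1/p}+h\min\big(1,h/\operatorname{dist}(x,Z)\big)^{N-1}.
\]
As $(N-1)p>1$, the integral in \eqref{eq:line} is $\lesssim n^3h^{1+p}$, as claimed.

Integrate \eqref{eq:line} over parallel lines when $|h|\le2^{-j}/N$, and use the bound on $|\Gamma_j|$ otherwise. This gives
\[
\|\Delta_h^N\Gamma_j\|_p^p\lesssim\min(1,2^j|h|)^{1+p-\eps}\sum_{Q\in\D_j}\E(Q)^p|Q|.
\]
Whitney's inequality, which holds for $0<p\le1$ \cite[Appendix]{HN}, states that
\[
\inf_{\deg P<N}\int_{3Q}|g-P|^p\lesssim\fint_{|h|\le C\ell}\int_{3Q}|\Delta_h^Ng|^p\,dx\,dh.
\]
Hence $\|\alpha_k\|_p\lesssim\sup_{|h|\le C2^{-k}}\|\Delta_h^Ng\|_p$. Summing in $j$ and $k$ gives $[\alpha]_\sigma\lesssim[\E]_\sigma$, and Lemma \ref{lem:osc} applies.
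\end{proof}

\subsection{Derivatives near a zero}
The next lemma says that, up to a summable error, a function is large compared with its derivatives.

\begin{lemma}\label{lem:cross}
Let $\LL$ be a homogeneous differential operator of order $\nu\ge0$ with constant coefficients, or let $\LL f=\varphi_{t_1}*f-\varphi_{t_0}*f$ and $\nu=0$. Given $\gamma>0$ and $f\in\dot B^\sigma$, there are numbers $\kappa(Q)$ with $[\kappa]_\sigma\lesssim_\gamma\|f\|_{\dot B^\sigma}$, uniformly in $t_0$ and $t_1$, such that for $Q\in\D_j$ the function $V_Q=\ell^\nu\LL S_{j-1}f$ satisfies
\[
\sum_{i=1}^N\ell^i|D^iV_Q|\le\gamma|V_Q|+\kappa(Q)\quad\text{on }3Q.
\]
\end{lemma}

\begin{proof}
For smooth $V$ let
\[
\kappa(V,Q)=\sup_{3Q}\Big(\sum_{i=1}^N\ell(Q)^i|D^iV|-\gamma|V|\Big)^+,
\]
and put $\kappa(Q)=\kappa(V_Q,Q)$. Clearly $\kappa(V,Q')\le\delta\kappa(V,Q)$ for $Q'\prec Q$.

If $P$ is a polynomial of degree at most $N$, then $\kappa(P,Q')>0$ for at most $C_\gamma\delta^{1-d}$ cubes $Q'\prec Q$. Indeed, on such a cube $0<\sup_{Q'}|P|\lesssim_\gamma\ell(Q')\sup_{Q'}|\nabla P|$. By the Remez inequality, some partial derivative satisfies $|P|<C_\gamma\ell(Q')|\partial_mP|$ on half of $Q'$. On a line parallel to the $m$th axis, this inequality holds only within $O_\gamma(\ell(Q'))$ of the complex zeros of the restriction of $P$. So it holds on a subset of $Q$ of measure $O_\gamma(\delta|Q|)$, which gives the count.

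Let $P$ be the Taylor polynomial of $V_Q$ of degree $N$ at $x_Q$. By \eqref{eq:peetre}, the scaled derivatives of $V_Q-P$ up to order $N$ are $O(e(Q))$ on $3Q$. Those of $V_{Q'}-\delta^\nu V_Q$ are $O_L(e(Q'))$ on $3Q'$. Consequently
\[
\kappa(Q')\le\rho(Q')\kappa(Q)+C_L(e(Q)+e(Q')),\qquad\rho(Q')=\delta\one_{\{\kappa(P,Q')>0\}}.
\]
For large $L$ we have $\delta^d\sum\rho(Q')^p\le C_\gamma\delta^{1+p}\le\frac12\delta^{\sigma p}$. Bernstein's inequality and Lemma \ref{lem:apriori} give $\kappa(Q)\lesssim\ell^{\sigma-d/p}\|f\|_{\dot B^\sigma}$. Now apply Lemma \ref{lem:tree}.
\end{proof}

As a first application we obtain
\begin{equation}\label{eq:trunc}
\||f|\|_{\dot B^\sigma}\lesssim\|f\|_{\dot B^\sigma},\qquad\|\max(f,f')\|^p_{\dot B^\sigma}\le C_1\big(\|f\|^p_{\dot B^\sigma}+\|f'\|^p_{\dot B^\sigma}\big).
\end{equation}
To see this, take $\Gamma_j=|S_jf|-|S_{j-1}f|$, writing $|y|=\max_{|t|\le1}ty$. Where $S_jf$ and $S_{j-1}f$ have the same sign, $|\nabla\Gamma_j|=|\nabla f_j|$. Elsewhere $|S_{j-1}f|\le|f_j|$, so Lemma \ref{lem:cross} with $\LL$ the identity gives $\ell|\nabla S_{j-1}f|\lesssim e(Q)+\kappa(Q)$. By \eqref{eq:e}, Lemma \ref{lem:tame} applies with $\E=C(e+\kappa)$. The second inequality follows from the first.

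\subsection{The case of one scale}

\begin{lemma}\label{lem:one}
Let $f\in\dot B^\sigma$, $k\in\mathbb Z$ and $L\in\mathbb N$. Suppose that $I=[2^{-k-L},2^{-k}]$, or that $I=[0,2^{-k}]$ and $f_j=0$ for $j>k+1$. Then
\[
\|T_If\|^p_{\dot B^\sigma}\lesssim_L\sum_j2^{\min(j,k)\sigma p}\|f_j\|_p^p.
\]
\end{lemma}

\begin{proof}
Write $I=[t_0,t_1]$. Let $\Gamma_j=T_IS_jf-T_IS_{j-1}f$ for $j<k$, let $\Gamma_k=T_If-T_IS_{k-1}f$, and let $\Gamma_j=0$ for $j>k$. The Lipschitz constant of $T_IS_jf$ tends to zero as $j\to-\infty$, so $\Delta_h^NT_If=\sum_j\Delta_h^N\Gamma_j$. We verify the other hypotheses of Lemma \ref{lem:tame}.

Consider the operators
\[
\LL_i=\frac1{i!}\int\varphi(y)(-y\cdot\nabla)^i\,dy,
\]
which give the Taylor coefficients of $t\mapsto\varphi_t*U$ at $t=0$. As $\varphi\ge0$, the operator $\LL_2$ is elliptic. Let $n\in\{1,2\}$ be the least positive index with $\LL_n\ne0$. For a small $\gamma$ chosen below, apply Lemma \ref{lem:cross} to $S_kf$ with the three operators $\LL_n$, $\LL_{n+1}$ and $f\mapsto\varphi_{t_1}*f-\varphi_{t_0}*f$. Note that $S_{j-1}S_kf=S_{j-1}f$ for $j\le k$.

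For $\ell(Q)\ge2^{-k}$, let $\E(Q)$ be a large multiple, depending on $L$, of the sum of $e(Q)$ and the three numbers $\kappa(Q)$. For $Q\in\D_k$ we include also the term $\inf_{3Q}\sum_{i>k}f_i^*$. For smaller cubes let $\E(Q)=0$. Then $[\E]_\sigma^p$ is bounded by the right side of the asserted inequality.

Fix $Q\in\D_j$ with $j\le k$, and put $U=S_{j-1}f$. Rescale so that $\ell(Q)=1$ and $I\subset[0,1]$, and write $\E=\E(Q)$. We have
\[
\Gamma_j=\max_I(u+\tilde u)-\max_Iu,\qquad u=\varphi_t*U,
\]
where $\tilde u=\varphi_t*f_j$ if $j<k$, and $\tilde u=\varphi_t*(f-U)$ if $j=k$. By \eqref{eq:peetre}, the derivatives of $\tilde u$ of order at most $N_1$ are bounded by $\E$ on $3Q\times I$. By \eqref{eq:e}, those of $u$ of any fixed order at least $N_0$ are $O(\E)$ on $3Q\times[0,1]$. It remains to bound $\nabla\Gamma_j$. At a point of differentiability, the gradient of a maximum is the gradient at any maximizer. So it suffices to prove
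\begin{equation}\label{eq:goal}
|\nabla_xu(x,\tau')-\nabla_xu(x,\tau)|\lesssim\E
\end{equation}
when $x\in3Q$, and $\tau\ne\tau'$ maximize $u(x,\cdot)$ and $(u+\tilde u)(x,\cdot)$ on $I$, respectively.

Put $a=\LL_nU$, $b=\LL_{n+1}U$ and $R=\gamma(|a(x)|+|b(x)|)+\E$. By Lemma \ref{lem:cross}, the derivatives of $a$ and $b$ of orders $1,\dots,N$ are at most $R$ at $x$. We claim that
\begin{equation}\label{eq:high}
|D^iU(x)|\lesssim_iR\qquad(i\ge n+2).
\end{equation}
For $i>\sigma$ this is \eqref{eq:e}. If $d=1$, then $D^iU$ is a multiple of $D^{i-n}a$. If $d\ge2$, then \eqref{eq:range} implies $\sigma<2d/(d-1)$, and the only remaining case is $d=2$, $n=1$, $i=3$. Choose coordinates in which $\LL_1$ is a multiple of $\partial_1$. Then $D^2a$ controls all third derivatives of $U$ except $\partial_2^3U$, and $\partial_2b$ controls that one because $\LL_2$ is elliptic. This proves \eqref{eq:high}.

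Let $\omega=t^{1-n}\partial_tu$ and $\tilde\omega=t^{1-n}\partial_t\tilde u$. Taylor's formula in $t$ and \eqref{eq:high} give, at $x$ and for $t\in I$,
\begin{equation}\label{eq:omega}
\omega=na+(n+1)bt+O(R),\qquad\partial_t\omega=(n+1)b+O(R),\qquad\nabla_x\omega=O(R),
\end{equation}
with constants independent of $\gamma$. Also $|\tilde\omega|+|\partial_t\tilde\omega|\lesssim\E$. For $n=2$ this uses $\partial_t\tilde u(x,0)=0$, except when $j=k$ and $t_0>0$, where $t\eqsim_L1$. In particular, the left side of \eqref{eq:goal} is $O(|\tau-\tau'|R)$.

The choice of $\tau$ and $\tau'$ implies
\begin{equation}\label{eq:tie}
0\le u(x,\tau)-u(x,\tau')\le\tilde u(x,\tau')-\tilde u(x,\tau).
\end{equation}
Hence $|\omega|\lesssim\E$ at some $t$ between $\tau$ and $\tau'$. If $\gamma$ is small, \eqref{eq:omega} then gives $|a|\lesssim|b|+\E$, and so $R\lesssim\gamma|b|+\E$. This proves \eqref{eq:goal} if $|b|\le K\E$, for any fixed $K$. Otherwise, for small $\gamma$ and large $K$, both $\partial_t\omega$ and $\partial_t(\omega+\tilde\omega)$ have the sign of $b$ and modulus at least $|b|$ on $I$.

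If $b<0$, subtract the first order conditions $\omega(\tau)(\tau'-\tau)\le0$ and $(\omega+\tilde\omega)(\tau')(\tau'-\tau)\ge0$. We get $|b||\tau-\tau'|\lesssim\E$, and \eqref{eq:goal} follows.

If $b>0$, there are no interior maxima, so $\{\tau,\tau'\}=\{t_0,t_1\}$. By \eqref{eq:tie}, the function $V=u(\cdot,t_1)-u(\cdot,t_0)$ satisfies $|V(x)|\lesssim\E$. Lemma \ref{lem:cross} gives $|\nabla V(x)|\lesssim\E$, which is \eqref{eq:goal}.
\end{proof}

\subsection{The case of all scales}
Let $s$ satisfy \eqref{eq:range} and let $f\in\dot B^s_{p,q}$. Choose $\sigma\in(s,1+1/p)$ and $0<\eps<(\sigma-s)p$. The constant $C_1$ in \eqref{eq:trunc} does not depend on $L$, so we can fix $L$ with $C_1\le2^{\eps L}$.

Fix $m\in\mathbb Z$ and $K\in\mathbb N$, and note that $S_mf\in\dot B^\sigma$. The interval $I=[0,2^{KL-m}]$ is the union of $I_0=[0,2^{-m}]$ and the intervals $I_\nu=[2^{(\nu-1)L-m},2^{\nu L-m}]$, $1\le\nu\le K$. Write
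\[
G:=T_IS_mf=\max\big(T_{I_0}S_mf,\max(T_{I_1}S_mf,\dots)\big).
\]
By \eqref{eq:trunc} and Lemma \ref{lem:one}, uniformly in $K$,
\begin{align*}
\|G\|^p_{\dot B^\sigma}\le\sum_{\nu=0}^KC_1^{\nu+1}\|T_{I_\nu}S_mf\|^p_{\dot B^\sigma}
&\lesssim\sum_{k\le m}2^{\eps(m-k)}\sum_{j\le m+1}2^{\min(j,k)\sigma p}\|f_j\|_p^p\\
&\lesssim\sum_{j\le m+1}2^{\eps(m-j)}2^{j\sigma p}\|f_j\|_p^p.
\end{align*}
On the other hand, $|T_If-G|\lesssim\sum_{j>m}f_j^*$. Each $f_j^*$ is essentially constant on the cubes of $\D_j$, so
\[
\|(T_If-G)_m\|_p^p\lesssim\sum_{j>m}2^{(j-m)d(1-p)}\|f_j\|_p^p.
\]
Combine these bounds with $\|G_m\|_p\le2^{-m\sigma}\|G\|_{\dot B^\sigma}$, and let $K\to\infty$ using Lemma \ref{lem:apriori} and Fatou's lemma. For $g=Tf\not\equiv\infty$ we obtain
\[
2^{msp}\|g_m\|_p^p\lesssim\sum_j2^{-c|m-j|}2^{jsp}\|f_j\|_p^p,\qquad c=\min\{(\sigma-s)p-\eps,\ sp-d(1-p)\}>0.
\]
The same estimate holds for $g=|f|$, on taking $G=|S_mf|$. Taking $\ell^{q/p}$ quasinorms in $m$ completes the proof.\qed

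\section{Remarks}

\subsection{Sharpness of the range of exponents}\label{sec:sharp}
We show that \eqref{eq:range} is necessary in both scales, for every $\varphi$ and every $s>0$. Write $g=\M_\varphi f$.

Let first $s\le d(1/p-1)$. A nonzero $f\in C_c^\infty$ with enough vanishing moments belongs to all our spaces. We have $g\lesssim(1+|x|)^{-d}$, and $g\gtrsim|x|^{-d}$ for large $x$ in an open cone. Since $\psi=\chi-\chi_2$ is positive at the origin,
\[
2^{-jd}g_j(0)=\int\psi(2^jy)g(y)\,dy\to\infty\qquad(j\to-\infty).
\]
But $g\in\dot B^s_{p,\infty}$ would give $|g_j(0)|\lesssim2^{j(d/p-s)}\le2^{jd}$ for $j\le0$.

Let now $s>d(1/p-1)$ and $s\ge1+1/p$, so that $C_c^\infty$ lies in our spaces. We construct corners. Take a nonzero $f^0\in C_c^\infty$ with $f^0\ge0$. The function $Tf^0$ is Lipschitz and nonconstant. Choose a point of differentiability $x_0$ and a unit vector $v$ with $\partial_vTf^0(x_0)=4\beta>0$, and put $\lambda=Tf^0(x_0)>0$. By compactness there are $\eps>0$ and a ball $B$ about $x_0$ such that
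\[
\partial_v(\varphi_t*f^0)(x)\ge3\beta\quad\text{whenever }x\in B\text{ and }\varphi_t*f^0(x)\ge\lambda-\eps.
\]
Choose a nonnegative $f^1\in C_c^\infty(\R^d\setminus\{0\})$ with $Tf^1(0)=\lambda$, and let $f=f^0+f^1(\cdot/R)$. Then $g=\max(g',g'')$, where $g'=T_{[0,\sqrt R]}f$ and $g''=T_{[\sqrt R,\infty)}f$. As $R\to\infty$, we have $g'\to Tf^0$ and $g''\to\lambda$ uniformly on $B$, and the Lipschitz constant of $g''$ tends to zero.

Fix a large $R$. Every line parallel to $v$ and close enough to $x_0$ contains a point $z\in B$ where $g'=g''$. The function $g$ is semiconvex, so it has one-sided derivatives along the line. At $z$ the right derivative is at least $2\beta$ and the left derivative is at most $\beta$. Rescaling about $z$ and applying Fatou's lemma, we get for every integer $N>s$
\begin{equation}\label{eq:corner}
\liminf_{h\to0^+}h^{-1-p}\|\Delta^N_{hv}g\|_p^p>0.
\end{equation}
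On the other hand, $\|\Delta^N_{hv}g\|_p^p\lesssim\sum_j\min(1,2^jh)^{Np}\|g_j\|_p^p$. This is $O(h^{sp})$ if $g\in\dot B^s_{p,\infty}$, and $o(h^{sp})$ if $g\in\dot B^s_{p,q}$ with $q<\infty$. As $\dot H^{s,p}\subset\dot B^s_{p,2}$, only the space $\dot B^{1+1/p}_{p,\infty}$ is left.

For that space, add $n$ translates of the functions $2^{i(d/p-s)}f(2^i\cdot)$, $1\le i\le n$. The sum has seminorm at most $\|f\|_{\dot B^s_{p,p}}$. Fix a small $h$ and move the translates far apart. By \eqref{eq:corner}, the maximal function of the sum then has $\|\Delta^N_{hv}\cdot\|_p^p\gtrsim nh^{1+p}$, so its seminorm is $\gtrsim n^{1/p}$.

\subsection{Hardy--Sobolev spaces of order above two}
Lemma \ref{lem:tree} controls corners in an $\ell^p$ sum over scales, whereas the seminorm of $\dot H^{s,p}$ provides only an $\ell^2$ sum. For $s\le2$, convexity bridges this gap. For $2<s<1+1/p$ we have no substitute, and boundedness on $\dot H^{s,p}$ remains open. Theorem \ref{thm:B} and Section \ref{sec:sharp} show that the index $q$ is all that is at stake.

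\end{document}
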